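\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\def\R{\mathbf{R}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{At most $O(n^3)$ planes in Euclidean $n$-space\\ have pairwise the same angle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blokhuis proved in 1993 that at most $O(n^4)$ planes through the origin of $\R^n$ can have pairwise the same positive angle, and Balla and Sudakov asked for families of this order.
We show that there are none: the number of planes is always $O(n^3)$.
If the angle is bounded away from zero, the number is $O(n^2)$, which is best possible.
For subspaces of dimension $k$ we construct families of order $n^k$.
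\end{abstract}

\section{Introduction}
The \emph{angle} between two linear subspaces of $\R^n$ is the smallest angle between a nonzero vector of one and a nonzero vector of the other, i.e., their first principal angle.
A family of subspaces is \emph{equiangular} if any two members have the same angle $\theta>0$.
Two-dimensional subspaces are called \emph{planes}.
The first open problem listed by Balla and Sudakov \cite[Section 4]{BS} is, for this angle, the following:\\

\fbox{\begin{minipage}{0.9\textwidth}
{\bf Problem}\\
For fixed $k$, are there equiangular families of $k$-dimensional subspaces of $\R^n$ whose size has order $n^{2k}$?
\end{minipage}}\\[2mm]

For lines the answer is yes, by a construction of de Caen \cite{dC}.
The case of planes goes back to Blokhuis \cite{Bl}, who proved the upper bound $\binom{2n+3}{4}$.
Balla and Sudakov improved the constant, proved the bound $O(n^{2k})$ for all $k$, and showed that this order is attained if one uses the largest principal angle instead of the smallest.
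Wang and Ye \cite{WY} refined the upper bound.
To our knowledge, no bound $o(n^4)$ was known for planes, and no superquadratic family was known for any fixed $k$.

We answer the problem in the negative for planes.
An equiangular family of $N$ planes with angle $\theta$ satisfies
\[ N\le C\min\Big\{n^3,\ \frac{n^2}{1-\cos\theta}\Big\} \]
with an absolute constant $C$.
In particular, for each $\theta_0\in(0,\pi/2)$, the largest family with an angle $\theta\ge\theta_0$ has size $\Theta(n^2)$ (Theorem \ref{main}).
We also give equiangular families of order $n^k$ for every $k\ge2$ (Theorem \ref{grid}).
We do not determine the exact order for planes whose angle tends to zero, and for $k\ge3$ the exponent remains between $k$ and $2k$.

Equiangular planes are equidistant great circles, and our starting point is H\"ofer's treatment of equidistant lines in $\R^3$ \cite{Ho}.
Following him, we pass to Veronese-Pl\"ucker coordinates (Definition \ref{DefVP}), express the metric condition as orthogonality for an indefinite form (Definition \ref{DefForm}, Lemma \ref{orth}), and exploit a large positive definite part of that form.
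The underlying polynomial is the one in \cite{BS}, where its signs play no role.
For small angles, positivity gives a trace inequality (Lemma \ref{small}), which we compare with the geometry of three planes (Lemma \ref{three}).
For the quadratic bound we take a most concentrated subfamily and split it into homogeneous cells (Lemma \ref{cells}).
Orthogonality and positivity force every cell to be degenerate (Lemma \ref{degenerate}).
Comparing degenerate cells with each other (Lemma \ref{pair}) then yields a subfamily which is even more concentrated.

Throughout, $x\cdot y$ and $|x|$ are the Euclidean product and norm of vectors, matrices and tensors, and $\|A\|$ is the operator norm.
We write $A[x]:=x^TAx$, and $\Pi_U$ is the orthogonal projection onto $U$.

\section{Projection along two planes}

For a plane $U$ and a subspace $E$, let $a_E(U)$ be the determinant of the quadratic form $|\Pi_{E^\perp}y|^2$ on $U$, in an orthonormal basis.

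\begin{lemma}\label{three}
Let $U_1,U_2,U$ be equiangular planes with angle $\theta\le\pi/4$, and let $E=U_1+U_2$.
Then $a_E(U)\le\frac{199}{200}\sin^2\theta$.
\end{lemma}

\begin{proof}
Put $s=\sin^2\theta\le\frac12$, $c=\frac1{200}$ and $H=\Pi_{E^\perp}$, and assume $a_E(U)>(1-c)s$.
For $i=1,2$ take a unit vector $y_i\in U$ at distance $\sqrt s$ from $U_i$, with $y_1\cdot y_2\ge0$.
Complete it to an orthonormal basis $y_i,l_i$ of $U$, and put $x_i=\Pi_{U_i}y_i$. Then
\[ H[y_i]+|\Pi_Ey_i-x_i|^2=s,\qquad a_E(U)=H[y_i]H[l_i]-(y_i^THl_i)^2 .\]
As $H[l_i]\le1$, we obtain
\[ H[y_i]>(1-c)s,\quad H[l_i]>1-c,\quad (y_i^THl_i)^2<cs,\quad |\Pi_Ey_i-x_i|^2<cs. \]
Choose the sign of $l_1$ so that $y_2=\sqrt{1-t^2s}\,y_1+t\sqrt s\,l_1$ with $t\ge0$. Then
\[ 1\ge H[y_2]/s\ge(1-c)(1+t^2/2)-2t\sqrt c, \]
which gives $t<5\sqrt c$.
Since $|y_1-y_2|^2\le2t^2s$, we get
\[ |x_1-x_2|<(5\sqrt2+2)\sqrt{cs}<\sqrt{s/2}. \]
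But $x_1\in U_1$ has length $\cos\theta$, so its distance from $U_2$ is at least $\cos\theta\sin\theta\ge\sqrt{s/2}$, a contradiction.
\end{proof}

\section{Veronese-Pl\"ucker coordinates and an indefinite form}

From now on $U_1,\ldots,U_N\subset\R^n$ are equiangular planes with angle $\theta$.
If $\theta=\pi/2$, then $N\le n/2$, so we assume $\theta<\pi/2$.

\begin{definition}\label{DefVP}
Let $U$ be a plane with orthonormal basis $u_1,u_2$, and let $\xi=u_1\wedge u_2\in\Lambda^2\R^n$.
The Veronese-Pl\"ucker coordinates of $U$ are
\[ \varphi(U):=(1,\ \Pi_U,\ \xi\xi^T). \]
\end{definition}

\begin{definition}\label{DefForm}
For triples consisting of a real number, a symmetric operator on $\R^n$ and a symmetric operator on $\Lambda^2\R^n$, put
\[ \left<(t,A,B),(t',A',B')\right>:=tt'\cos^4\theta-\Tr(AA')\cos^2\theta+\Tr(BB'). \]
\end{definition}

\begin{lemma}\label{orth}
We have $\left<\varphi(U_i),\varphi(U_j)\right>=0$ for $i\ne j$, and $\left<\varphi(U_i),\varphi(U_i)\right>=\sin^4\theta$.
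\end{lemma}

\begin{proof}
Let $\sigma_1\ge\sigma_2$ be the singular values of the $2\times2$ matrix of products between orthonormal bases of $U_i$ and $U_j$.
Then $\Tr(\Pi_{U_i}\Pi_{U_j})=\sigma_1^2+\sigma_2^2$ and $(\xi_i\cdot\xi_j)^2=\sigma_1^2\sigma_2^2$.
So the form takes the value $(\cos^2\theta-\sigma_1^2)(\cos^2\theta-\sigma_2^2)$.
Here $\sigma_1=\cos\theta$ if $i\neq j$, and $\sigma_1=\sigma_2=1$ if $i=j$.
\end{proof}

The next proof projects along a few members of the family, a device used for equiangular lines in \cite{BDKS}.

\begin{lemma}\label{small}
If $\theta\le\pi/4$, then $N\le201n^3$.
\end{lemma}

\begin{proof}
Let $N\ge2$ and $E=U_1+U_2$, and let $\zeta_i$ be the projection of $\xi_i$ to $\Lambda^2E^\perp$.
Then $|\zeta_i|^2=a_E(U_i)$, which is zero for $i=1,2$.
Consider the $c\in\R^N$ with
\[ \sum c_i\Pi_{U_i}=0,\qquad \sum c_i(\xi_i\xi_i^T-\zeta_i\zeta_i^T)=0 .\]
Since $\Lambda^2E^\perp$ has codimension at most $4n$ in $\Lambda^2\R^n$, these $c$ form a subspace of codimension at most $\binom{n+1}2+4n\binom n2\le2n^3$.
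Taking traces in the first equation gives $\sum c_i=0$.
Hence $\sum c_i\varphi(U_i)=(0,0,\sum c_i\zeta_i\zeta_i^T)$, and Lemma \ref{orth} yields
\[ \Big|\sum c_i\zeta_i\zeta_i^T\Big|^2=|c|^2\sin^4\theta .\]
The Gram matrix of the $\zeta_i\zeta_i^T$ is positive semidefinite, so its trace $\sum|\zeta_i|^4$ is at least $(N-2n^3)\sin^4\theta$.
By Lemma \ref{three}, $N-2n^3\le(\frac{199}{200})^2N$.
\end{proof}

\section{Averages of Gram kernels}

The symbols $\E$ and $\Var$ refer to independent uniform indices $i,j$ in a finite set, the case $i=j$ included.
A \emph{Gram kernel} is a function $g_{ij}=w_i\cdot w_j$.
Sums and products of Gram kernels are Gram kernels, and $\E g=|\E w_i|^2\ge0$.
Part a) of the following lemma uses Levenshtein's cubic polynomial \cite{Le}.
Part b) is a variant of Sidelnikov's inequality \cite{Si}.

\begin{lemma}\label{moments}
a) Let $g$ be a Gram kernel on a set $Y$ with $g_{ij}\le s$ for $i\ne j$ and $g_{ii}\le Ls$, where $s>0$, $L\ge1$. Then
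\[ \E g^2\le s^2+s\,\E g+4L^3s^2/|Y| .\]
b) Let $W_i$ be $n\times r$ matrices, $r\le2$. Put $Z=W_i^TW_j$ and $S=\E W_iW_i^T$, and denote the entries of $Z$ by $Z_{ab}$. Then
\[ \Var|Z|^2\ge2\sum_{a,b}(\E Z_{ab}^2)^2-16\|S\|^2\,\E|Z|^2 .\]
\end{lemma}

\begin{proof}
a) The expression $(s-g)(s+g)^2=s^3+s^2g-sg^2-g^3$ is nonnegative for $i\ne j$, and at least $-4L^3s^3$ for $i=j$. Take the average and use $\E g^3\ge0$.

b) Let $w_a$ be the columns of $W_i$ and $S_a=\E w_aw_a^T$.
Then $\E Z_{ab}^2=S_a\cdot S_b$ and $\E|Z|^2=|S|^2$.
The tensor $T=\E\sum_{a,b}w_a\otimes w_a\otimes w_b\otimes w_b$ satisfies $|T|^2=\E|Z|^4$.
Let $G_1,G_2,G_3$ be the tensors whose entries at $(k,l,p,q)$ are
\[ S_{kl}S_{pq},\qquad \sum_c(S_c)_{kp}(S_c)_{lq},\qquad \sum_c(S_c)_{kq}(S_c)_{lp}. \]
By Jensen's inequality,
\begin{align*}
T\cdot G_1&=\E\Big(\sum_aS[w_a]\Big)^2\ge|S|^4=|G_1|^2,\\
T\cdot G_2=T\cdot G_3&=\E\sum_{a,b,c}(w_a^TS_cw_b)^2\ge\sum_{a,c}(S_a\cdot S_c)^2=|G_2|^2=|G_3|^2 .
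\end{align*}
Put $G=G_1+G_2+G_3$.
The mixed terms of $|G|^2$ consist of at most $16$ traces $\Tr(ABAB)$ with $0\preceq A,B\preceq S$, and each is at most $\|S\|^2|S|^2$.
The claim follows from $|T|^2\ge2\,T\cdot G-|G|^2$.
\end{proof}

Put $\kappa=1/\cos\theta$ and $\eta=\kappa-1$.
A \emph{frame} of $U_i$ is an $n\times2$ matrix $V_i$ with image $U_i$ and $V_i^TV_i=\kappa I$.
For $i\ne j$ the matrix $M_{ij}=V_i^TV_j$ has $\|M_{ij}\|=1$, and the orthogonality in Lemma \ref{orth} reads
\begin{equation}\label{eqorth}
1-|M_{ij}|^2+(\det M_{ij})^2=0 .
\end{equation}
For a nonempty set $Y$ of indices, the block matrix $(V_i^TV_j)_{i,j\in Y}$ has norm at most $|Y|+\eta$. Hence
\begin{equation}\label{excess}
\sum_{i\in Y}\big(|V_i^Tz|^2-|z|^2\big)\le\eta|z|^2\qquad(z\in\R^n).
\end{equation}
Define $T_Y:=I-\E_{i\in Y}V_iV_i^T$, and let $s_1(Y)\le s_2(Y)\le1$ be its two smallest eigenvalues.
They do not depend on the frames.
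We call $Y$ \emph{large} if $|Y|\ge2000n^{3/2}$.

\begin{lemma}\label{floor}
If $Y$ is large, then $s_1(Y)\ge\eta/(16\sqrt n)$. In particular, $T_Y$ is positive definite.
\end{lemma}

\begin{proof}
Put $s=\eta/(4\sqrt n)$, and assume $T_Y[e]<s/4$ for a unit vector $e$.
Let $\beta_i=|V_i^Te|$.
By \eqref{excess}, applied to the indices with $\beta_i>1$, the positive part of $1-\beta_i^2$ has average at most $s/4+\eta/|Y|\le s/2$.
Also by \eqref{excess}, at most one index has $\beta_i^2>1+\eta/2$.
So the set $Y'$ of all $i\in Y$ with $1-s\le\beta_i^2\le1+\eta/2$ has at least $|Y|/3$ elements.

For $i\in Y'$ choose a unit vector $a_i$ with $V_ia_i\cdot e=\beta_i$, and put $w_i=V_ia_i-\beta_ie$.
The Gram kernel $g$ of these vectors satisfies $g_{ij}\le1-\beta_i\beta_j\le s$ for $i\ne j$, and $\eta/2\le g_{ii}\le5\sqrt n\,s$.
Thus $\E g\le2s$, and Lemma \ref{moments} a) gives
\[ \E g^2\le3s^2+500n^{3/2}s^2/|Y'|<4s^2. \]
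However, $\E g^2=|\E w_iw_i^T|^2\ge(\eta/2)^2/n=4s^2$.
\end{proof}

\section{Results on families of superquadratic size}

Up to the end of the proof of Theorem \ref{main}, we assume that there is a sequence of equiangular families, in which $n$ and $\theta$ may vary, with
\begin{equation}\label{assume}
N(1-\cos\theta)/n^2\to\infty .
\end{equation}
The symbols $O$ and $o$ refer to this sequence. They are uniform in all indices, cells and unit vectors.
To prove such a uniform statement, it suffices to make arbitrary choices along a subsequence and to verify it along a further subsequence.
So bounded quantities may be assumed to converge.

In each family let $X$ minimize
\[ \Psi(Y):=s_1(Y)^{3/4}s_2(Y)^{1/4}/|Y| \]
among the large sets $Y$.
Write $s_c=s_c(X)$ and $\Sigma=\diag(s_1,s_2)$.
Let the columns of the $n\times2$ matrix $J$ be corresponding orthonormal eigenvectors of $T_X$, and put $K=1+\eta/s_1$.
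Comparison with the whole family gives $\Psi(X)\le1/N$, so $|X|\ge Ns_1$.
Since $\eta/\kappa=1-\cos\theta$, Lemma \ref{floor} and \eqref{assume} imply
\begin{equation}\label{size}
\kappa\le K\le17\sqrt n,\qquad \kappa n^{3/2}=o(|X|).
\end{equation}
By polar decomposition we choose the frames so that each $A_i:=J^TV_i$ is symmetric and positive semidefinite.
To a set $P\subset X$ we attach
\[ V:=\E_{i\in P}V_i,\qquad W_i:=(V_i-V)\Sigma^{-1/2},\qquad \Gamma:=\Sigma^{-1/2}(I-V^TV)\Sigma^{-1/2}. \]

\begin{lemma}\label{cells}
There are disjoint sets $P\subset X$, called cells, which cover at least a third of $X$ and have the following properties.\\
a) $\kappa n^{3/2}=o(|P|)$. In particular $P$ is large and $\kappa K^3=o(|P|)$.\\
b) $\Gamma$ is positive definite, $|W_i|^2=O(K)$ for $i\in P$, and the following matrices are $O(1)$:
\[ \Gamma,\qquad (V-J)\Sigma^{-1/2},\qquad \Sigma^{-1/2}(I-J^TV)\Sigma^{-1/2},\qquad \Sigma^{-1/2}J^TT_PJ\Sigma^{-1/2}. \]
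c) $\|\E_{i\in P}W_iW_i^T\|=o(1)$.\\
d) $\Sigma^{-1/2}V^TW_i=o(1)$ for all $i$ in a set $P^\circ\subset P$ with $|P^\circ|\ge|P|/2$.
\end{lemma}

\begin{proof}
Put $R_i=\Sigma^{-1/2}(I-A_i^2)\Sigma^{-1/2}$ and $H_i=\Sigma^{-1/2}(I-A_i)\Sigma^{-1/2}$.
For a unit vector $u$, the numbers $R_i[u]$ have average $1$ on $X$.
By \eqref{excess} with $z=J\Sigma^{-1/2}u$, their negative parts have sum at most $K$. So $\E|R_i[u]|\le2$.
Three values of $u$ determine $R_i$, so $R_i=O(1)$ on a set $X'$ containing at least half of $X$.
Since
\[ 2(I-A_i)=(I-A_i^2)+(I-A_i)^2,\qquad (I-A_i)^2\preceq(I-A_i^2)^2=\Sigma^{1/2}R_i\Sigma R_i\Sigma^{1/2}, \]
we also have $H_i=O(1)$ on $X'$.

Let $\omega_i=(V_i-J)\Sigma^{-1/2}$, and let $\omega_Y$ be its average on $Y$.
For $i\ne j$ we have $\omega_i\cdot\omega_j\le\Tr H_i+\Tr H_j$, and $|\omega_i|^2\le2\Tr H_i+2K$.
Hence $|\omega_Y|^2\le O(1)+2K/|Y|$ for all nonempty $Y\subset X'$.

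We select the cells by an energy argument, as in proofs of regularity lemmas.
Let $\eps\to0$ sufficiently slowly.
As long as at least $|X|/6$ elements of $X'$ are uncovered, we find among them a set $X''$ with $|X|=O(\eps^{-3}|X''|)$ on which $H_i$ varies by at most $\eps$.
The next cell is a nonempty set $P\subset X''$ maximizing
\[ |\omega_P|^2-2K/|P|+\eps\log|P| .\]
Comparison with $X''$ gives $|P|\ge e^{-O(1/\eps)}|X''|$. By \eqref{size}, a) holds if $\eps$ decreases slowly enough.

By Lemma \ref{floor}, $VV^T\preceq\E_{i\in P}V_iV_i^T\prec I$, so $\Gamma$ is positive definite.
The four matrices in b) are $2\E H_i-\omega_P^T\omega_P$, $\omega_P$, $\E H_i$ and $\E R_i$, and $W_i=\omega_i-\omega_P$. This proves b).

Let $Y\subset P$ with $p=|Y|/|P|\in(0,1)$. Comparing $P$ with $Y$ and with $P\setminus Y$, we find
\begin{align*}
p|\omega_Y-\omega_P|^2&\le p|\omega_Y|^2+(1-p)|\omega_{P\setminus Y}|^2-|\omega_P|^2\\
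&\le\frac{2K}{|P|}+\eps p\log\frac1p+\eps(1-p)\log\frac1{1-p}\ \le\ \frac{2K}{|P|}+\eps p\log\frac ep .
\end{align*}
Fix a matrix $Z$ with $|Z|=1$, and let $t_1\ge t_2\ge\ldots$ be the numbers $W_i\cdot Z$, $i\in P$.
If $t_l>0$, take for $Y$ the indices of $t_1,\ldots,t_l$. This gives $t_l^2\le2K/l+\eps\log(e|P|/l)$.
Summing over $l$, and repeating the argument for $-Z$, we get
\[ \E(W_i\cdot Z)^2\le4K\log(e|P|)/|P|+4\eps=o(1), \]
which implies c).
Finally, $\Sigma^{-1/2}V^TW_i=(\E H_j-H_i)+\omega_P^TW_i$ has mean square $o(1)$ on $P$, and d) follows from Markov's inequality.
\end{proof}

From here on, averages are taken over $P^\circ$ unless stated otherwise.
Property c) persists on $P^\circ$ and implies $\E W_i=o(1)$. By d),
\begin{equation}\label{expand}
M_{ij}=V^TV+\Sigma^{1/2}\big(W_i^TW_j+o(1)\big)\Sigma^{1/2}\qquad(i,j\in P^\circ).
\end{equation}
For $u\in\R^2$ put $\nu(u):=\E(W_iu\cdot W_ju)^2=|\E\,W_iu(W_iu)^T|^2$.

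\begin{lemma}\label{variance}
a) For bounded $u$ we have $\nu(u)\le\Gamma[u]^2+o(1)$.\\
b) Let $a$ be a unit vector, $m=|Va|^2$ and $q=1-m^2$. If $q$ is bounded away from zero, then
$\nu(\Sigma^{1/2}a)\le q^2(3+q^2)/12+o(1)$.
\end{lemma}

\begin{proof}
a) By \eqref{expand} and $\|M_{ij}\|=1$, we have $W_iu\cdot W_ju\le\Gamma[u]+o(1)$ for $i\ne j$.
For any fixed $\delta\in(0,1)$, Lemma \ref{moments} a) with $s=\Gamma[u]+\delta$ and $L=O(K/\delta)$ gives $\nu(u)\le s^2+o(1)$.

b) Let $x$ be the Gram kernel of the vectors $(V_i-V)a/\sqrt q$, and let $v=\E x^2=\nu(\Sigma^{1/2}a)/q^2$.
For $i\ne j$, \eqref{expand} gives $|m+qx|\le1+o(1)$. So $x$ is bounded there, and $1-2mx-qx^2\ge-o(1)$.
For $i=j$ we have $x=O(\kappa)$, and these terms are negligible up to the fourth moment because $\kappa^4=o(|P|)$.
Moreover $\E x=o(1)$ and $\E x^3\ge0$, and Lemma \ref{moments} b) gives $\E x^4\ge3v^2-o(1)$.
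Average $(1-2mx-qx^2)(x+t)^2$ and replace $m,q,v$ by their limits. This yields
\[ v(1-3qv)-4mvt+(1-qv)t^2\ge0\qquad\text{for all }t\ge0 .\]
We may assume $v>0$. The value $t=0$ gives $qv\le\frac13$, and $t=2mv/(1-qv)$ gives $4v\le1+3q^2v^2$.
Hence $v\le\frac13$, and then $v\le(3+q^2)/12$.
\end{proof}

\begin{lemma}\label{degenerate}
Every cell satisfies $\det\Gamma=o(1)$.
\end{lemma}

\begin{proof}
Otherwise $\Gamma^{-1}=O(1)$ along a subsequence.
Choose an orthogonal matrix $R$ with $R^TV^TVR=D=\diag(m_1,m_2)$, where $1>m_1\ge m_2\ge0$.
Put $Q=I-D^2=\diag(q_1,q_2)$ and $B=\Sigma^{1/2}RQ^{-1/2}$.
Then $B^T\Gamma B=(I+D)^{-1}$, so $B=O(1)$. Write
\[ Z=B^TW_i^TW_jB=\begin{pmatrix}x&b\\b'&y\end{pmatrix},\qquad \Delta=\det Z,\qquad \hat Z=Q^{1/2}ZQ^{1/2}. \]
Here $x$, $y$ and $|\hat Z|^2$ are Gram kernels. So is $\Delta$, by taking the exterior product of the columns of $W_iB$.
Also $\E x,\E y=o(1)$, and \eqref{expand} becomes
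\begin{equation}\label{normal}
R^TM_{ij}R=D+Q^{1/2}(Z+o(1))Q^{1/2}.
\end{equation}
Let $v_1,v_2,w$ be the limits of $\E x^2$, $\E y^2$ and $\E b^2=\E b'^2$. In inequalities involving them, $m_c$ and $q_c$ also stand for limits.
Apply Lemma \ref{variance} a) if $m_c\to1$, and Lemma \ref{variance} b) otherwise. Together with the Cauchy-Schwarz inequality this gives
\begin{equation}\label{vbound}
v_c\le\frac{3+q_c^2}{12},\qquad w\le\sqrt{v_1v_2}\le\frac13 .
\end{equation}

First we use orthogonality. Substituting \eqref{normal} into \eqref{eqorth} and dividing by $q_1q_2$ gives $f(Z+o(1))=0$ for $i\ne j$, where
\begin{align*}
f(Z)={}&1-2m_1x-2m_2y-q_1x^2-q_2y^2-b^2-b'^2\\
&+2m_1m_2(xy+\Delta)+2(m_2q_1x+m_1q_2y)\Delta+q_1q_2\Delta^2 .
\end{align*}
For $i\ne j$, the matrix $\hat Z$ and its determinant $q_1q_2\Delta$ are bounded.
So the gradient of $f$ near $Z$ is $O(1+|Z|^2)$, and $f(Z)=o(1+|Z|^2)$.
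For $i=j$ we have $Z=O(K)$ and $\hat Z=O(\kappa)$, so $f(Z)=O(K^3+\kappa^2K^2)=o(|P|)$.
Thus $\E f(Z)=o(1)$.
The second line of $f$ is a Gram kernel and has nonnegative average. Therefore
\[ 1\le q_1v_1+q_2v_2+2w\le g(q_1)+g(q_2),\qquad g(q):=(1+q)(3+q^2)/12 .\]
On $[0,1]$ the function $g$ is increasing and convex, and $g(\frac27)+g(1)=\frac{453}{1372}+\frac23<1$. Hence
\begin{equation}\label{qsum}
q_1+q_2>\tfrac97 .
\end{equation}

Next we use that $\theta$ is the smallest principal angle, so that $1\le|M_{ij}|^2\le2$ for $i\ne j$.
By \eqref{normal} and $\kappa^4=o(|P|)$, the function $h=|D+\hat Z|^2-1$ satisfies $\Var h\le\E h^2\le\E h+o(1)$.
We have
\[ h=1-q_1-q_2+2\ell+|\hat Z|^2,\qquad \ell=m_1q_1x+m_2q_2y, \]
with $\E\ell=o(1)$, $\E\,xy\ge0$ and $\E\,\ell|\hat Z|^2\ge0$.
Put $r_c=q_c^2v_c$ and $r=q_1q_2w$, and apply Lemma \ref{moments} b) to the matrices $(V_i-V)R$. In the limit we obtain
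\[ 4m_1^2r_1+4m_2^2r_2+2r_1^2+2r_2^2+4r^2\le1-q_1-q_2+r_1+r_2+2r .\]
Minimizing over $r_1,r_2\ge0$ gives
\[ \chi(q_1)+\chi(q_2)\le1+2r-4r^2\le\tfrac54,\qquad
\chi(q):=\begin{cases}q,&q\le\frac34,\\ \frac78-2(1-q)^2,&q\ge\frac34.\end{cases} \]
Since $q_1\le q_2$ and $\chi(q)\ge\min\{q,\frac34\}$, \eqref{qsum} forces $q_2>\frac34$ and $q_1\le\frac12$.
Put $\mu=1-q_2<\frac14$. By \eqref{vbound}, $r\le q_1/3\le\frac16$, so the last display implies
\[ \tfrac13q_1+\tfrac49q_1^2\le\tfrac18+2\mu^2\le\tfrac18+\tfrac12\mu .\]
But $q_1>\frac27+\mu$ by \eqref{qsum}, so the left side exceeds $\frac{58}{441}+\frac{37}{63}\mu$, a contradiction.
\end{proof}

\begin{lemma}\label{pair}
Let $P,P'$ be cells, possibly equal, let $V,\Gamma$ belong to $P$, and put $z(u)=V\Sigma^{-1/2}u$.
Then $T_{P'}[z(u)]=O(|u|^2)$ for all $u\in\R^2$, and there is a unit vector $u$ with $T_{P'}[z(u)]=o(1)$.
If $V^TV$ has an eigenvalue below $\frac12$, then $u$ can be chosen so that also $\Gamma[u]=o(1)$.
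\end{lemma}

\begin{proof}
Objects belonging to $P'$ carry a prime.
For $(u,d)\in\R^2\times\R^2$ put
\[ a=\Sigma^{-1/2}u,\qquad b=a+d,\qquad u'=\Sigma^{1/2}b=u+\Sigma^{1/2}d,\qquad p=Va-V'b .\]
We have $p=(V-J)\Sigma^{-1/2}u-(V'-J)\Sigma^{-1/2}u'-Jd$.
So by Lemma \ref{cells} b), the positive semidefinite form
\[ G(u,d):=\Gamma'[u']+|p|^2=|b|^2-2V'b\cdot z(u)+|z(u)|^2 \]
has bounded coefficients, and $G(0,d)=|d|^2$.
Averaging $|b-V_j^Tz(u)|^2\ge0$ over all $j\in P'$ gives
\begin{equation}\label{TG}
T_{P'}[z(u)]\le G(u,d).
\end{equation}
With $d=0$ this proves the first claim.

We may assume that $\Sigma$ converges, that $G\to G_0$, and, by Lemma \ref{degenerate}, that $\Gamma\to\gamma\gamma^T$ and $\Gamma'\to\gamma'\gamma'^T$ for vectors $\gamma,\gamma'$.
Let $\sigma,\sigma'$ be the limits of $\gamma\cdot u$ and $\gamma'\cdot u'$ as linear forms in $(u,d)$. Put
\[ F_0:=\sigma^2+G_0\ge\sigma^2+\sigma'^2 .\]
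A nonzero vector $(u,d)$ with $G_0(u,d)=0$ has $u\ne0$.
So if $F_0$ is singular, both remaining claims follow from \eqref{TG}.
Assume now that $F_0$ is positive definite.

Take independent uniform indices $i\in P^\circ$ and $j\in P'^\circ$.
For $i\ne j$, the condition $\|M_{ij}\|=1$ says that
\begin{align*}
F(u,d)&:=|a|^2+|b|^2-2V_ia\cdot V_jb\\
&=\Gamma[u]+G(u,d)-2W_iu\cdot W'_ju'-2W_iu\cdot(Va-p)-2W'_ju'\cdot(V'b+p)
\end{align*}
is positive semidefinite and singular.
The last two terms tend to zero in probability, by Lemma \ref{cells} c) and d).
For bounded $u_0,u_0'$, the Cauchy-Schwarz inequality and Lemma \ref{variance} a) give
\[ \E(W_iu_0\cdot W'_ju_0')^2\le\sqrt{\nu(u_0)\nu'(u_0')}\le(\gamma\cdot u_0)^2(\gamma'\cdot u_0')^2+o(1). \]
Consequently $W_i^TW'_j-y\gamma\gamma'^T\to0$ in probability, where $y=W_iu_0\cdot W'_ju'_0$ for any bounded $u_0,u_0'$ with $\gamma\cdot u_0\to1$ and $\gamma'\cdot u_0'\to1$.
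(If $\gamma$ or $\gamma'$ vanishes, take $y=0$.)
Note that $\E y=o(1)$ and $\E y^2\le1+o(1)$.

Thus $F-(F_0-2y\sigma\sigma')\to0$ in probability.
Use $F_0$ as the Euclidean structure on $\R^4$ and on its dual, so that $|\sigma|,|\sigma'|\le1$.
The largest eigenvalue of $2y\sigma\sigma'$ is
\[ |\sigma||\sigma'||y|+(\sigma\cdot\sigma')y\ge0. \]
It tends to $1$ in probability, since the smallest eigenvalue of $F$ is zero. Taking averages, we get
\[ |\sigma||\sigma'|\,\E|y|\ge1-o(1). \]
Hence $|\sigma|=1$ and $\nu(u_0)\to1$.
The first equation provides a nonzero $(u,d)$ at which $F_0=\sigma^2$, that is, $G_0=0$. This proves the second claim.

Suppose finally that $V^TV$ has a unit eigenvector $a_0$ with eigenvalue $m<\frac12$ along a subsequence.
Then we may take $u_0=\pm\Sigma^{1/2}a_0/\sqrt{1-m}$, because $\Gamma[u_0]=1$.
Lemma \ref{variance} b) gives $\nu(u_0)\le(1+m)^2/3+o(1)\le\frac34+o(1)$, contradicting $\nu(u_0)\to1$.
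So this case occurs only when $F_0$ is singular.
\end{proof}

\begin{theorem}\label{main}
There is an absolute constant $C$ such that every equiangular family of planes in $\R^n$ with angle $\theta$ has at most
$C\min\{n^3,\,n^2/(1-\cos\theta)\}$ members.
For fixed $\theta_0\in(0,\pi/2)$, the largest such family with $\theta\ge\theta_0$ has $\Theta(n^2)$ members.
\end{theorem}

\begin{proof}
We derive a contradiction from \eqref{assume}.
Fix a cell $P$. For each cell $P'$ let $u_{P'}$ be the unit vector from Lemma \ref{pair}, with its sign chosen so that its second coordinate is nonnegative.
Let $\rho>0$ be a small constant.
Below, $C$ denotes various constants independent of $\rho$ and $r$, and the estimates hold for all sufficiently late members of the sequence.

Fix $r\in(0,2\rho]$. Let $u$ be a unit vector, and let $Y$ be a nonempty union of cells $P'$ with $|u_{P'}-u|\le r$.
Then $Y$ is large, and $T_Y$ is a convex combination of the positive definite matrices $T_{P'}$.
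Lemma \ref{cells} b) gives $J^TT_YJ\preceq C\Sigma$, so $s_c(Y)\le Cs_c$ for $c=1,2$.
Lemma \ref{pair} gives
\begin{equation}\label{zoom}
T_Y[z(u)]\le Cr^2,\qquad |z(u)|^2\ge\tfrac12|\Sigma^{-1/2}u|^2 .
\end{equation}
The second inequality is clear if $V^TV\succeq\frac12I$.
Otherwise $\Gamma[u]\le Cr^2\le\frac12$, and we use $|z(u)|^2=|\Sigma^{-1/2}u|^2-\Gamma[u]$ and $|\Sigma^{-1/2}u|\ge1$.

Suppose that the cells with $|u_{P'}\cdot e_1|\ge\rho$ cover at least $|X|/6$ indices.
Take $r=\rho^4$ and cut the unit circle into $O(1/r)$ arcs of length at most $r$.
One arc yields $u$ and $Y$ as above with $|u\cdot e_1|\ge\rho$ and $|Y|\ge r|X|/C$.
By \eqref{zoom}, $s_1(Y)\le Cr^2\rho^{-2}s_1$. Hence
\[ \Psi(Y)\le C(r/\rho)^{3/2}r^{-1}\Psi(X)=C\rho^{1/2}\Psi(X). \]

Otherwise the union $Y$ of the remaining cells has at least $|X|/6$ elements.
Apply \eqref{zoom} with $u=e_2$ and $r=2\rho$. It gives $T_Y[Ve_2]\le C\rho^2s_2$ and $|Ve_2|^2\ge\frac12$.
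If $s_1\ge\rho s_2$, this shows $s_1(Y)\le C\rho s_1$.
If $s_1<\rho s_2$, then by Lemma \ref{cells} b),
\[ T_Y[Je_1]\le C\rho s_2,\qquad |Je_1\cdot Ve_2|\le C\sqrt{s_1s_2}\le C\sqrt\rho. \]
The min-max principle on the span of $Je_1$ and $Ve_2$ then shows $s_2(Y)\le C\rho s_2$.
Either way, $\Psi(Y)\le C\rho^{1/4}\Psi(X)$.

For small $\rho$, each case contradicts the choice of $X$.
So $N(1-\cos\theta)/n^2$ is bounded by an absolute constant.
The bound $Cn^3$ follows from this for $\theta\ge\pi/4$, and from Lemma \ref{small} for $\theta\le\pi/4$.

For the lower bound, de Caen \cite{dC} constructed $\frac29(d+1)^2$ equiangular lines $L_i$ in $\R^d$ for every $d=3\cdot2^{2t-1}-1$, with angles tending to $\pi/2$.
The planes $L_i\oplus L_i\subset\R^{2d}$ have the same angle as the lines. Take the largest such $d\le n/2$.
\end{proof}

\section{Subspaces with a small common angle}

\begin{theorem}\label{grid}
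Let $k\ge2$ and $n\ge3k^2$.
For every sufficiently small $\theta>0$, depending on $k$ and $n$, there are $\lfloor n/(3k^2)\rfloor^k$ equiangular subspaces of dimension $k$ in $\R^n$ with angle $\theta$.
\end{theorem}

\begin{proof}
Let $m=\lfloor n/(3k^2)\rfloor$. For $y\in\{1,\ldots,m\}^k$ and $t\in\R^k$ put
\[ A_yt=(t,\ \eps\,y\wedge t)\in\R^k\oplus\Lambda^2\R^k. \]
Choose $\eps>0$ so small that all matrices $A_y^TA_y$ are diagonally dominant.
Then $|A_yt|^2=\sum_\ell w_{y,\ell}^2\,\ell(t)^2$ with real $w_{y,\ell}$, where $\ell$ runs through the $k^2$ linear forms $t_a$ and $t_a\pm t_b$, $a<b$.
Each $\ell$ takes at most $2m$ values $h$ on the grid.
With orthonormal vectors $e_{\ell,h}$ and $\alpha=\cos\theta$, define
\[ B_yt=\sum_\ell w_{y,\ell}\,\ell(t)\,e_{\ell,\ell(y)},\qquad F_yt=\big(\sqrt\alpha\,A_yt,\ \sqrt{1-\alpha}\,B_yt\big). \]
Then $|F_yt|=|A_yt|=|B_yt|$.
The images of the $F_y$ have dimension $k$ and lie in a space of dimension at most $\binom{k+1}2+2k^2m\le n$.

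Let $y\ne y'$. The images of $A_y$ and $A_{y'}$ meet exactly in the line spanned by a unit vector $z=A_yt_0=A_{y'}t_0$, where $t_0$ is a multiple of $y-y'$.
Since $\ell(y)=\ell(y')$ implies $\ell(t_0)=0$, the vector $B_yt_0$ is orthogonal to the image of $B_{y'}$, and likewise with $y,y'$ exchanged.
Write $t=\lambda t_0+r$ and $t'=\lambda't_0+r'$ with $A_yr\perp z$ and $A_{y'}r'\perp z$.
There is $\beta\in(0,1)$, independent of $\theta$ and of the finitely many pairs $y,y'$, such that $A_yr\cdot A_{y'}r'\le\beta|A_yr||A_{y'}r'|$.
For $\alpha\ge1/(2-\beta)$ we obtain
\[ F_yt\cdot F_{y'}t'\le\alpha\lambda\lambda'+(\alpha\beta+1-\alpha)|A_yr||A_{y'}r'|\le\alpha|F_yt||F_{y'}t'| , \]
with equality for $t=t'=t_0$. So any two of the images have angle $\theta$.
\end{proof}

\end{document}
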